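\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\pr}{pr}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
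\newcommand{\cU}{\mathcal U}
\newcommand{\W}{\mathbb W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oN}{\overline N}

\title[Invariants at arbitrary depth]{On invariants at arbitrary depth of $R$-representations of reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field of residue characteristic $p$, and $R$ any commutative ring. Abe, Henniart and Vign\'eras computed the pro-$p$ Iwahori invariants of the $R$-representations $I_G(P,\sigma,Q)$ occurring in the classification modulo $p$. We compute their invariants under every Moy--Prasad subgroup, and we extend the formula for the Hecke module to the whole congruence filtration of the pro-$p$ Iwahori subgroup. The formula is false for general compact open subgroups. We also show that, at any depth and in every degree, the homology of the Schneider--Stuhler complex commutes with $\sigma\mapsto I_G(P,\sigma,Q)$. As an application, each irreducible subquotient of a principal series modulo $p$ is resolved by its Schneider--Stuhler complex, and the dimensions of its fixed spaces are given by an explicit polynomial.
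\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$, let $G$ be the group of $F$-points of a connected reductive $F$-group, and let $R$ be a commutative ring. A smooth $R$-representation $\sigma$ of the Levi quotient $M$ of a parabolic subgroup $P=MN$ extends to a largest parabolic subgroup $P(\sigma)$. For $P\subset Q\subset P(\sigma)$, write $e_Q(\sigma)$ for its extension to $Q$ and put
\[
I_G(P,\sigma,Q)=\Ind_Q^Ge_Q(\sigma)\Big/\sum_{Q\subsetneq Q'\subset P(\sigma)}\Ind_{Q'}^Ge_{Q'}(\sigma).
\]
Over a field of characteristic $p$, every irreducible admissible representation of $G$ has this form with $\sigma$ supersingular \cite{AHHV,HV1}.

The main theorem of Abe, Henniart and Vign\'eras \cite[Theorem 4.17]{AHV} describes the invariants of $I_G(P,\sigma,Q)$ under a pro-$p$ Iwahori subgroup $\cU$. Our purpose is to replace $\cU$ by compact open subgroups $K$ of arbitrary depth. The question is whether the sequence of modules over the Hecke algebra $\cH=\cH(G,K)$
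\begin{equation}\label{eq:main}
\bigoplus_{Q\subsetneq Q'\subset P(\sigma)}(\Ind_{Q'}^Ge_{Q'}(\sigma))^K\longrightarrow(\Ind_Q^Ge_Q(\sigma))^K\longrightarrow I_G(P,\sigma,Q)^K\longrightarrow0
\end{equation}
is exact, its first two terms being known from the Mackey formula. This is automatic only when the pro-order of $K$ is invertible in $R$.

\subsection{}
For $K=\cU$, exactness is due to Grosse-Kl\"onne \cite{GK} and Ly \cite{Ly} when $\sigma$ is trivial, and to \cite{AHV} in general. The Hecke module $(\Ind_P^G\sigma)^{\cU}$ was found by Ollivier and Vign\'eras \cite[Proposition 4.4]{OV}. Less was known for smaller subgroups. Henniart and Vign\'eras ask whether the dimension of the fixed space of a Moy--Prasad subgroup $G_{x,r+j}$ is eventually a polynomial in $p^j$. They observe that, for irreducible representations in characteristic $p$, these dimensions appear to be unknown beyond relative rank one \cite[Question 1.1]{HV2}.

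\subsection{}
We prove that \eqref{eq:main} is exact for every Moy--Prasad subgroup $K=G_{x,r}$, $r\ge0$, with no hypothesis on $G$, $F$, $R$ or $\sigma$ (Theorem \ref{thm:exact}). It is also exact for any open subgroup of the Iwahori subgroup which is normalized by $\cU$ and has Iwahori decompositions (Definition \ref{def:adapted}).

When $K$ belongs to the congruence filtration of $\cU$, or of the pro-$p$ radical of a special parahoric subgroup, the formula of \cite{AHV} survives unchanged. For $\sigma$ $e$-minimal, which is no restriction, Theorem \ref{thm:hecke} gives an isomorphism of $\cH$-modules
\[
I_G(P,\sigma,Q)^K\simeq\Bigl(\sigma^{K\cap M}\otimes_R(\St_Q^{P(\sigma)})^{K\cap M(\sigma)}\Bigr)\otimes_{\cH_{M(\sigma)^+},\theta}\cH .
\]
The case $K=\cU$ is \cite[Theorem 4.17]{AHV}.

We deduce a positive answer to the question of \cite{HV2} for the irreducible subquotients of principal series in characteristic $p$ (Corollary \ref{cor:dim}). For instance, over any field, the fixed space of the $(j+1)$-th principal congruence subgroup in the Steinberg representation of $GL_3(F)$ has dimension
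\[
(q+1)(q^2+q+1)q^{3j}-2(q^2+q+1)q^{2j}+1 .
\]

The proof uses the induction over quasi-parabolic sets of roots introduced in \cite{GK}. The new point is to extract from it a linear section of $\Ind_Q^G\mathbf 1\to\St_Q^G$ which preserves invariance under subgroups of all depths at once.

\subsection{}
In the opposite direction, \cite[Theorem 5.11]{AHV} shows that the left adjoint of $(-)^{\cU}$ is compatible with the formation of $I_G(P,-,Q)$, under a hypothesis on torsion. At positive depth this fails for the trivial module (Example \ref{ex:tensor}), and we replace Hecke modules by the coefficient systems $\underline\pi\colon x\mapsto\pi^{G_{x,r+}}$ of Schneider and Stuhler on the building $X$. Theorem \ref{thm:homology} and Corollary \ref{cor:SS} give, for all $r\geq 0$, all $i$ and all $R$,
\[
H_i\bigl(X,\underline{I_G(P,\sigma,Q)}\bigr)\simeq\Ind_{P(\sigma)}^G\bigl(e(H_i(X_M,\underline\sigma))\otimes_R\St_Q^{P(\sigma)}\bigr).
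\]
So the Schneider--Stuhler complex resolves $I_G(P,\sigma,Q)$ exactly when it resolves $\sigma$. For $p$ invertible in $R$, general resolution theorems are proved in \cite{SS2,MS}; they are false in characteristic $p$ (see \cite{Oll}). The closest earlier results without that hypothesis concern $GL_n(F)$. They are the integral resolutions of generalized Steinberg representations in \cite[\S6]{SS1}, and Ollivier's theorem on principal series at depth zero \cite{Oll}.

\subsection{}
One might hope that \eqref{eq:main} is exact for every compact open subgroup. In \S\ref{S:fail} we disprove this for every $G$ of positive semisimple $F$-rank, and we show that neither normality nor the Iwahori decompositions can be omitted. We do not determine all the subgroups for which \eqref{eq:main} is exact, except when $\sigma$ is trivial and $Q$ is maximal.

\section{Notation and preliminaries}

\subsection{The group $G$ and its parabolic subgroups}
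Fix a maximal split torus $T$ of $G$, with centralizer $Z$, normalizer $\cN$, Weyl group $\W=\cN/Z$, roots $\Phi$ and root subgroups $U_\alpha$. Fix a minimal parabolic subgroup $B=ZU$, with simple roots $\Delta$. A parabolic subgroup $P$ is \emph{semistandard} if it contains $Z$, and \emph{standard} if it contains $B$. We then write $P=MN=M_PN_P$ with $M\supset Z$, and $\oN$ for the unipotent radical of the opposite subgroup. Standard parabolic subgroups correspond to subsets of $\Delta$ by $P\mapsto\Delta_P$ and $J\mapsto P_J$. The subgroup of $G$ generated by the $U_\alpha$ is $G'$, and likewise $M'\subset M$. For a subgroup $K$ we write $K_M=K\cap M$, $K_N=K\cap N$, and so on. Smooth induction $\Ind_P^G$ is unnormalized; it is an exact functor on smooth representations of $P$.

\subsection{$I_G(P,\sigma,Q)$ and orthogonal pairs}\label{S:pairs}
An \emph{orthogonal pair} consists of standard parabolic subgroups $P=MN\subset P_1=M_1N_1$ such that $\Delta_{P_1}\setminus\Delta_P$ is orthogonal to $\Delta_P$. Let $M_2$ be the standard Levi subgroup attached to $\Delta_{P_1}\setminus\Delta_P$. Then $M_1=MM_2'=M'M_2$, the normal subgroups $M'$ and $M_2'$ of $M_1$ commute, and $M\cap M_2'=Z\cap M_2'$.

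Call a smooth $R$-representation $\sigma$ of $M$ \emph{extensible} if it is trivial on $Z\cap M_2'$. It then has an extension $e(\sigma)$ to $P_1$ trivial on $M_2'N_1$, with restriction $e_Q(\sigma)$ to $Q$ for $P\subset Q\subset P_1$. Put $\St_Q^{P_1}=\Ind_Q^{P_1}\mathbf1/\sum_{Q\subsetneq Q'\subset P_1}\Ind_{Q'}^{P_1}\mathbf1$ and
\[
I_G^{P_1}(P,\sigma,Q)=\Ind_{P_1}^G\bigl(e(\sigma)\otimes_R\St_Q^{P_1}\bigr)=\Ind_Q^Ge_Q(\sigma)\Big/\sum_{Q\subsetneq Q'\subset P_1}\Ind_{Q'}^Ge_{Q'}(\sigma).
\]

A representation is \emph{$e$-minimal} if it is not extended from a smaller standard parabolic subgroup. We use the following facts from \cite[\S2.2]{AHV}. Any $(P,\sigma)$ may be replaced by an $e$-minimal pair without changing $P(\sigma)$, the $e_Q(\sigma)$ or $I_G(P,\sigma,Q)$. When $\sigma$ is $e$-minimal, $P\subset P(\sigma)$ is an orthogonal pair and $I_G(P,\sigma,Q)=I_G^{P(\sigma)}(P,\sigma,Q)$. The Levi subgroup of $P(\sigma)$ is written $M(\sigma)$.

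\subsection{Adapted subgroups}
Let $X$ be the Bruhat--Tits building of the adjoint group and $\cA$ the apartment of $T$, an affine space under a vector space $\mathfrak a$. To an affine root $\psi$ with gradient $\alpha$ corresponds a subgroup $U_\psi\subset U_\alpha$ fixing the half-space $\psi\ge0$. The valuation of $F$ has image $\Z$.

We recall the properties of the Moy--Prasad subgroups $G_{x,r}$, for $x\in X$ and $r\ge0$ \cite{MP,KP}. The group $G_{x,0}$ is parahoric, $gG_{x,r}g^{-1}=G_{gx,r}$, and $G_{x,r+}$ means $G_{x,r+\varepsilon}$ for small $\varepsilon>0$. Let $x\in\cA$, $K=G_{x,r}$, and let $P=MN$ be semistandard. Then $K$ is generated by a subgroup $Z_r$ of $Z$, independent of $x$, and by the $U_\psi$ with $\psi(x)\ge r$. Those of these $U_\psi$ which lie in $N$ generate $K_N$. We have $K\cap P=K_MK_N$, and $K_M$ is the Moy--Prasad subgroup of depth $r$ of $M$ at the image of $x$. If $r>0$, there is an Iwahori decomposition
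\begin{equation}\label{eq:iw}
K=K_{\oN}K_MK_N .
\end{equation}

\begin{definition}\label{def:adapted}
An open subgroup $K$ of $G$ is \emph{adapted} if, for some alcove $\cC$ of $\cA$ with Iwahori subgroup $\cB$ and pro-$p$ Iwahori subgroup $\cU$, one of the following holds:
\begin{itemize}
\item[(a)] $K\subset\cB$, the group $\cU$ normalizes $K$, and \eqref{eq:iw} holds for all semistandard $P$;
\item[(b)] $K$ is a parahoric subgroup containing $\cB$.
\end{itemize}
\end{definition}

For $x\in\cA$ and $r\geq0$ the group $G_{x,r}$ is adapted, so every Moy--Prasad subgroup is conjugate to an adapted one. The groups $\cB$ and $\cU$ satisfy (a).

Let $K$ be adapted. Its conjugates under $\cN$ are adapted, and $K=(K\cap G')K_Z$. For $P$ semistandard, $K\cap P=K_MK_N$ and $K_M$ is adapted in $M$; in case (a) this follows from the uniqueness of decompositions in $\oN MN$. For an orthogonal pair with $P_1=G$ we have $K=(K\cap M')K_{M_2}=K_M(K\cap M_2')$.

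\section{Invariants of generalized Steinberg representations}\label{S:St}

In this section $\cC$ is any alcove of $\cA$, with groups $\cB$ and $\cU$, and $V$ is an abelian group. For $J\subset\Delta$, let $\cE_J$ be the group of locally constant functions $G/P_J\to V$, and $A_J$ the group of functions $\W/\W_J\to V$. We view them as subgroups of $\cE_\emptyset$ and $A_\emptyset$, and put
\[
\cE_{>J}=\sum_{J'\supsetneq J}\cE_{J'},\qquad A_{>J}=\sum_{J'\supsetneq J}A_{J'} .
\]
Thus $\cE_J/\cE_{>J}=V\otimes\St_{P_J}^G\Z$, where $\St_{P_J}^G\Z$ is the generalized Steinberg representation over $\Z$. For $f\in\cE_\emptyset$ and $g\in G$, define $f_g\in A_\emptyset$ by $f_g(w)=f(gwB)$. If $f\in\cE_J$ then $f_g\in A_J$.

\subsection{Cones and regions}
The root hyperplanes cut $\mathfrak a$ into \emph{cones}, the open ones being the chambers. We identify $\W$ with the set of chambers, $1$ being the dominant one. The coset $w\W_J$ is identified with the face of type $J$ of $w$, and with the point $wP_J$ of $G/P_J$. The stabilizer $P_c$ of a cone $c\in G/P_J$ is then the semistandard parabolic subgroup whose roots are those which are $\ge0$ on $c$. Let $\oN_c$ be the unipotent radical of its opposite.

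A \emph{region} is a non-empty intersection of half-spaces $\alpha<0$, $\alpha\in\Phi$; we allow $\mathfrak a$ itself. If $D$ is a cone or a region, let $\Phi(D)$ be the set of roots which are negative on $D$. Let $\cU(D)$ be the group generated by the $\cU\cap U_\alpha$ for $\alpha\in\Phi(D)$. It is the product of these groups for $\alpha$ reduced, taken in any order \cite[6.1.6, 6.4.9]{BT}. For a cone $c$ we have $\cU(c)=\cU\cap\oN_c=\cB\cap\oN_c$. The Iwasawa and Iwahori decompositions give a partition into open sets, and homeomorphisms:
\begin{equation}\label{eq:cells}
G/P_J=\bigsqcup_{c\in\W/\W_J}\cU c,\qquad u\mapsto uc\colon\ \cU(c)\xrightarrow{\ \sim\ }\cU c .
\end{equation}
Let $D\vee c$ be the smallest region containing a region $D$ and a cone $c$, so that $\Phi(D\vee c)=\Phi(D)\cap\Phi(c)$. Putting the roots of $\Phi(D\vee c)$ first in the product, we see that
\begin{equation}\label{eq:proj}
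\text{for } u\in\cU(D)\text{ there is }u'\in\cU(D\vee c)\subset\cU(D)\cap\cU(c)\text{ with }uc=u'c .
\end{equation}

Fix a region $D$ and a chamber $a\subset D$. For $w\in\W$ put
\[
J(w)=\{\alpha\in\Delta\mid \ell(a^{-1}ws_\alpha)<\ell(a^{-1}w)\},\qquad c_w=w\W_{J(w)},
\]
and let $b_w\colon\W\to\Z$ be the characteristic function of the coset $c_w$. Bases of this kind go back to Solomon \cite{Sol}, and the next lemma is a variant of \cite[Proposition 1.3]{GK}.

\begin{lemma}\label{lem:basis}
Each $\phi\in A_\emptyset$ is uniquely a sum $\sum_w b_w\lambda_w(\phi)$ with $\lambda_w(\phi)\in V$.
\begin{enumerate}
\item If $\phi\in A_J$, then $\lambda_w(\phi)=0$ unless $J(w)\supset J$.
\item If $w\subset D$, then $c_w\subset D$.
\item If $\phi$ vanishes on the chambers outside $D$, then $\lambda_w(\phi)=0$ unless $w\subset D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each coset of $\W_J$ has a unique element $w$ maximizing $\ell(a^{-1}w)$, characterized by $J(w)\supset J$. So the $b_w$ with $J(w)\supset J$ are unitriangular with respect to the characteristic functions of these cosets. This gives the first assertion and (1).

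The roots vanishing on $c_w$ are the $\pm w\beta$, with $\beta$ a positive root in the span of $J(w)$. Such a root $w\beta$ is positive on $w$ and negative on $a$. If $w\subset D$, no root of $\Phi(D)$ can therefore vanish on $c_w$, whence (2). As $D$ is open, all the chambers of the coset $c_w$ then lie in $D$, and (3) follows by unitriangularity.
\end{proof}

\subsection{A section of $\Ind_Q^G\mathbf 1\to\St_Q^G$}
Keep $D$ and $a$. For $f\in\cE_\emptyset$ and a chamber $w\subset D$, let $f^w\in\cE_{J(w)}$ be the function on $G/P_{J(w)}$ which vanishes outside $\cU c_w$ and satisfies
\[
f^w(uc_w)=\lambda_w(f_u)\qquad(u\in\cU(c_w)).
\]
It is well defined and locally constant by \eqref{eq:cells}. For any $u\in\cU$,
\begin{equation}\label{eq:fw}
(f^w)_u=b_w\lambda_w(f_{u'}),\qquad\text{where }u'\in\cU(c_w)\text{ and }u'c_w=uc_w .
\end{equation}
Having chosen a chamber $a$ in each region, we define endomorphisms of $\cE_\emptyset$ by
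\[
L_{D,J}f=\sum_{w\subset D,\ J(w)=J}f^w,\qquad L_D=\sum_{J\subset\Delta}L_{D,J}.
\]
Number the regions $D_1,\dots,D_m$ so that $D_i\supsetneq D_j$ implies $i<j$.

\begin{lemma}\label{lem:product}
We have $(1-L_{D_m})\cdots(1-L_{D_1})=0$.
\end{lemma}

\begin{proof}
Say that $f$ has order $j$ if $f_u=0$ for all $u\in\cU(D_1)\cup\dots\cup\cU(D_j)$. Every function has order $0$. A function of order $m$ is zero by \eqref{eq:cells}, because chambers are regions. So let $f$ have order $j-1$ and put $D=D_j$. We show that $f-L_Df$ has order $j$.

Let $u\in\cU(D_i)$ with $i<j$. By \eqref{eq:proj}, the element $u'$ in \eqref{eq:fw} lies in $\cU(D_i)$. Hence $(L_Df)_u=0=f_u$.

Let $u\in\cU(D)$. For $w\subset D$ we have $\cU(D)\subset\cU(c_w)$ by Lemma \ref{lem:basis}(2), so $u'=u$ in \eqref{eq:fw} and $(L_Df)_u=\sum_{w\subset D}b_w\lambda_w(f_u)$. For a chamber $w\not\subset D$, the region $D\vee w$ precedes $D$, so $f_u(w)=0$ by \eqref{eq:proj}. Lemma \ref{lem:basis}(3) now gives $(L_Df)_u=f_u$.
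\end{proof}

\begin{proposition}\label{prop:section}
Put $\Lambda_J=1-(1-L_{D_m,J})\cdots(1-L_{D_1,J})$.
\begin{enumerate}
\item $\Lambda_J$ induces a section of $\cE_J\to\cE_J/\cE_{>J}$. In particular $\St_{P_J}^G\Z$ is a free abelian group.
\item $\cE_J\cap\sum_{J'\not\subset J}\cE_{J'}=\cE_{>J}$.
\item If $f\in\cE_J$ and $f_u\in A_{>J}$ for all $u\in\cU$, then $f\in\cE_{>J}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $L_{D,J}$ takes values in $\cE_J$, and it kills $\cE_{J'}$ for $J'\not\subset J$ by Lemma \ref{lem:basis}(1). The same holds for $\Lambda_J$, a polynomial without constant term in the $L_{D,J}$. It also follows that $L_D$ preserves every $\cE_J$, and that $L_D$ and $L_{D,J}$ induce the same endomorphism of $\cE_J/\cE_{>J}$. By Lemma \ref{lem:product}, $f-\Lambda_Jf\in\cE_{>J}$ for $f\in\cE_J$. This proves (1), the group $\cE_J$ being free when $V=\Z$. If $f$ lies in the left side of (2), or is as in (3), then $\Lambda_Jf=0$, so $f\in\cE_{>J}$.
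\end{proof}

Assertion (3) is the embedding theorem of \cite{GK,Ly}, and (2) and the freeness are also known. What matters below is the form of $\Lambda_J$.

\subsection{Invariants}
If a subgroup $K$ of $G$ acts on $V$, it acts on $\cE_J$ by $(kf)(\xi)=kf(k^{-1}\xi)$.

\begin{theorem}\label{thm:St}
Let $K$ be adapted, and let $V$ be a smooth representation of $K$ trivial on $K\cap G'$. Then $\cE_J^K\to(\cE_J/\cE_{>J})^K$ is surjective.
\end{theorem}

\begin{proof}
Take for $\cC$ the alcove of Definition \ref{def:adapted}. Let $f\in\cE_J$ have $K$-invariant class.

\emph{Case} (a). We show that $f^w$ is $K$-invariant whenever $w\subset D$ and $J(w)=J$. Then each $L_{D,J}$ sends functions with invariant class to invariant functions, so $\Lambda_Jf$ is the required lift.

Put $\lambda(g)=\lambda_w(f_g)$ for $g\in G$. This function is right $Z$-invariant. Since $\lambda_w$ kills $A_{>J}$ and $kf-f\in\cE_{>J}$, we have $\lambda(kg)=k\lambda(g)$ for $k\in K$. Let $u\in\cU$. Then $uK_Zu^{-1}$ fixes $\lambda(u)$, and $K=uKu^{-1}=(K\cap G')\,uK_Zu^{-1}$. Hence $\lambda(u)\in V^K$, and $\lambda$ is constant on $Ku=uK$.

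Now write $c=c_w$, and let $u\in\cU(c)$ and $k\in K$. By \eqref{eq:iw}, $ku=uk_1k_2$ with $k_1\in K\cap\oN_c\subset\cU(c)$ and $k_2\in P_c$. So $K$ preserves $\cU c$, and
\[
f^w(kuc)=f^w(uk_1c)=\lambda(uk_1)=\lambda(u)=kf^w(uc).
\]

\emph{Case} (b). Here $K=G_{x,0}$ with $x$ in the closure of $\cC$. By case (a) we may suppose that $\cB$ fixes $f$. Put $\phi=f_1$. The values of $\phi$ are fixed by $K_Z=\cB\cap Z$, hence by $K$. So $f$ is constant on each $\cU w$, and $f_u=\phi$ for $u\in\cU$.

Each wall of $\cC$ through $x$ is parallel to the kernel of a unique reduced root $\alpha$ which is positive on $\cC-x$. These roots are simple roots for a reflection subgroup $\W_x$ of $\W$, and the orbits of $K$ in $G/B$ are the sets $\cU\W_xw$. For each such $\alpha$ there is $k\in K\cap U_{-\alpha}$ of the form $u_1nu_2$, with $u_1,u_2\in\cU\cap U_\alpha$ and $n\in\cN$ lifting $s_\alpha$ \cite[6.2.1]{BT}. If $\alpha<0$ on $w$ then $kw=w$, and otherwise $kw=u_1s_\alpha w$. Thus $f_k=\phi\circ\omega_\alpha$, where $\omega_\alpha$ is the folding of $\mathfrak a$ onto the half-space $\alpha\le0$. Invariance of the class of $f$ gives $\phi\circ\omega_\alpha-\phi\in A_{>J}$.

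A folding respects faces and their types, so composition with $\omega_\alpha$ preserves every $A_{J'}$. Hence $\phi\circ\omega-\phi\in A_{>J}$ for any product $\omega$ of these foldings. A suitable product sends each chamber $w$ to the unique chamber of $\W_xw$ on which all our roots $\alpha$ are negative. Indeed, a folding which moves a chamber lowers the number of walls of $\W_x$ separating it from that position. Then $f'(uw)=\phi(\omega w)$, for $u\in\cU$, defines an element of $\cE_J^K$. By Proposition \ref{prop:section}(3), $f'-f\in\cE_{>J}$.
\end{proof}

\section{Hecke module $I_G(P,\sigma,Q)^K$}

\subsection{Exactness}\label{S:exact}
Fix an orthogonal pair $P\subset P_1$ and an extensible representation $\sigma$. A set $\cS$ of parabolic subgroups between $P$ and $P_1$ is an \emph{upper set} if $Q\in\cS$ and $Q\subset Q'\subset P_1$ imply $Q'\in\cS$. Put
\[
\pi_\cS=\pi_\cS(\sigma)=\sum_{Q\in\cS}\Ind_Q^Ge_Q(\sigma)\subset\Ind_P^G\sigma .
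\]
Sending $f$ to $gQ\mapsto gf(g^{-1})$ identifies $\Ind_Q^{P_1}e_Q(\sigma)$ with the locally constant functions from $P_1/Q=M_2/(Q\cap M_2)$ to $e(\sigma)$. Apply Proposition \ref{prop:section}(2) to $M_2$, and then the exact functor $\Ind_{P_1}^G$. For $Q$ minimal in $\cS$ we get
\begin{equation}\label{eq:distr}
\Ind_Q^Ge_Q(\sigma)\cap\pi_{\cS\setminus\{Q\}}=\sum_{Q\subsetneq Q'\subset P_1}\Ind_{Q'}^Ge_{Q'}(\sigma),\qquad\pi_\cS/\pi_{\cS\setminus\{Q\}}\simeq I_G^{P_1}(P,\sigma,Q).
\end{equation}

\begin{theorem}\label{thm:exact}
Let $K$ be conjugate to an adapted subgroup. For all upper sets $\cS'\subset\cS$, the map
\[
\bigoplus_{Q\in\cS}(\Ind_Q^Ge_Q(\sigma))^K\longrightarrow(\pi_\cS/\pi_{\cS'})^K
\]
is surjective. In particular \eqref{eq:main} is exact for every triple $(P,\sigma,Q)$.
\end{theorem}

\begin{proof}
We may suppose $K$ adapted. We first show that
\begin{equation}\label{eq:surj}
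(\Ind_Q^Ge_Q(\sigma))^K\longrightarrow I_G^{P_1}(P,\sigma,Q)^K
\end{equation}
is surjective.

Suppose $P_1=G$. The group $M'$ acts trivially on $G/Q$, and $\St_Q^G\Z$ is free. So the invariants of the two representations under the normal subgroup $K\cap M'$ of $K$ are $\cE_J$ and $\cE_J/\cE_{>J}$, formed for the group $M_2$ with $J=\Delta_Q\setminus\Delta_P$ and $V=\sigma^{K\cap M'}$. We have $K=(K\cap M')K_{M_2}$, the group $K_{M_2}$ is adapted in $M_2$, and $K\cap M_2'$ acts trivially on $V$. Theorem \ref{thm:St} applies.

In general, for a smooth representation $\pi$ of $M_1$, the Mackey formula gives functorially
\[
(\Ind_{P_1}^G\pi)^K=\bigoplus_{g\in P_1\backslash G/K}\pi^{P_1\cap gKg^{-1}}.
\]
We can take $g=nu$ with $n\in\cN$ and $u\in\cU$. The image of $P_1\cap gKg^{-1}$ in $M_1$ is then $M_1\cap nKn^{-1}$, which is adapted. So \eqref{eq:surj} is surjective by the first case, applied to $M_1$.

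An element $Q$ minimal in $\cS\setminus\cS'$ is minimal in $\cS$. By \eqref{eq:distr} and \eqref{eq:surj}, a vector of $(\pi_\cS/\pi_{\cS'})^K$ differs from one of $(\pi_{\cS\setminus\{Q\}}/\pi_{\cS'})^K$ by the image of a vector of $(\Ind_Q^Ge_Q(\sigma))^K$. The first assertion follows by induction. For \eqref{eq:main}, suppose $\sigma$ $e$-minimal and $P_1=P(\sigma)$. Combine \eqref{eq:surj} with the case where $\cS'=\emptyset$ and $\cS$ consists of the $Q'\supsetneq Q$.
\end{proof}

\begin{corollary}\label{cor:dim}
Let $R$ be a field, $(P,\sigma,Q)$ a triple with $\sigma$ admissible, and $K$ adapted. Then
\[
\dim I_G(P,\sigma,Q)^K=\sum_{Q\subset Q'\subset P(\sigma)}(-1)^{|\Delta_{Q'}\setminus\Delta_Q|}\dim(\Ind_{Q'}^Ge_{Q'}(\sigma))^K .
\]
Suppose $P=B$, $r>0$ and $\sigma$ trivial on $Z_r$. Then for all $x\in X$ and all integers $j\ge0$,
\[
\dim I_G(B,\sigma,Q)^{G_{x,r+j}}=\dim\sigma\sum_{Q\subset Q'\subset P(\sigma)}(-1)^{|\Delta_{Q'}\setminus\Delta_Q|}\,|Q'\backslash G/G_{x,r}|\;q^{\,j\dim N_{Q'}} .
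\]
\end{corollary}

\begin{proof}
By \eqref{eq:distr} and \eqref{eq:surj}, $\dim(\Ind_Q^Ge_Q(\sigma))^K$ is the sum of the $\dim I_G(P,\sigma,Q')^K$ for $Q'\supset Q$. M\"obius inversion gives the first formula.

For the second, take $x$ in the closure of $\cC$ and $K=G_{x,r+j}$. Each summand in the Mackey formula for $\Ind_{Q'}^Ge_{Q'}(\sigma)$ is the whole of $\sigma$. For $u\in\cU(c)$ we have $Kuc=u(K\cap\oN_c)c$, so $K$ has $[\cU(c):K\cap\oN_c]$ orbits in $\cU c$. Raising the depth by $1$ multiplies this index by $q^{\dim\oN_c}$.
\end{proof}

In characteristic $p$, an irreducible admissible representation $\sigma$ of $Z$ is trivial on the normal pro-$p$ subgroup $Z_r$ for every $r>0$. The irreducible subquotients of $\Ind_B^G\sigma$ are the $I_G(B,\sigma,Q)$ \cite{AHHV,HV1}, so the corollary applies to all of them.

\subsection{Case $P_1=G$}
Let $T(g)\in\cH=\cH(G,K)$ be the characteristic function of $KgK$. It acts on $K$-fixed vectors on the right, by
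\[
vT(g)=\sum_{Kh\subset KgK}h^{-1}v=\sum_{y\in K/(K\cap g^{-1}Kg)}yg^{-1}v .
\]
Similarly we have $T^M(m)\in\cH_M=\cH(M,K_M)$.

\begin{proposition}\label{prop:tensor}
Let $P\subset G$ be an orthogonal pair, $\sigma$ extensible, $Q\supset P$, and $K=G_{x,r}$ with $x\in\cA$ and $r>0$. Then
\[
(e(\sigma)\otimes_R\St_Q^G)^K=\sigma^{K_M}\otimes_R(\St_Q^G)^K .
\]
For $g\in G$, $g_1\in M\cap gM_2'$ and $g_2\in M_2\cap gM'$, we have
\[
(v\otimes f)T(g)=vT^M(g_1)\otimes fT^{M_2}(g_2).
\]
\end{proposition}

\begin{proof}
Choose $\cC$ with $x$ in its closure. The stabilizer in $K$ of a point $uc\in G/Q$, $u\in\cU$, contains $K\cap M'$ and $uK_Zu^{-1}$, so together with $K\cap M_2'$ it generates $K$. An invariant function $G/Q\to e(\sigma)$ therefore takes its values in $e(\sigma)^K=\sigma^{K_M}$. Hence $(e(\sigma)\otimes_R\Ind_Q^G\mathbf1)^K=\sigma^{K_M}\otimes_R(\Ind_Q^G\mathbf1)^K$. The first formula follows on taking cokernels, by Theorem \ref{thm:exact} for $\sigma$ and for $\mathbf 1$.

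The building $X$ is the product of those of $M$ and $M_2$, and $g$ acts on the factors as $g_1$ and $g_2$. If $g$ fixes $x$, then $g$, $g_1$, $g_2$ normalize $K$, $K_M$, $K_{M_2}$ respectively, and the second formula is clear. As $G=\cU\cN\cU$, it remains to treat $g\in\cN$.

Put $K'=g^{-1}Kg=G_{g^{-1}x,r}$, so that $K'_M=g_1^{-1}K_Mg_1$ and $K'_{M_2}=g_2^{-1}K_{M_2}g_2$. Choose a minimal parabolic subgroup $ZU_0$ for which $x-g^{-1}x$ is dominant. Then $K\cap Z\overline U_0\subset K'$ and $K'\cap U_0\subset K$, so
\[
K/(K\cap K')=(K\cap U_0)/(K'\cap U_0),
\]
and similarly in $M$ and $M_2$. The group $U_0$ is the direct product of $U_0\cap M'$ and $U_0\cap M_2'$, compatibly with $K$ and $K'$. The sum defining $T(g)$ thus becomes $\sum_{y_1,y_2}y_1g_1^{-1}v\otimes y_2g_2^{-1}f$, where $y_1$ and $y_2$ run through the index sets for $T^M(g_1)$ and $T^{M_2}(g_2)$.
\end{proof}

\subsection{General triples}
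Fix a special vertex $x_0$ of $\cA$. Let $\cC$ be the alcove with vertex $x_0$ such that the positive roots are positive on $\cC-x_0$. For $r\ge0$ put
\[
\cK^{(r)}=G_{x_0,r+},\qquad\cU^{(r)}=G_{x,r+}\quad\text{for $x\in\cC$ close enough to $x_0$}.
\]
We have $\cU^{(0)}=\cU$, and each family is a basis of neighbourhoods of $1$. In this subsection $K$ is one of these groups.

Let $P=MN$ be standard. Let $M^+$ be the monoid of $m\in M$ with $mK_Nm^{-1}\subset K_N$ and $m^{-1}K_{\oN}m\subset K_{\oN}$. The functions supported in $M^+$ form a subalgebra $\cH_{M^+}$ of $\cH_M$, and $\theta(T^M(m))=T(m)$ defines an algebra homomorphism $\cH_{M^+}\to\cH$ (\cite[6.12]{BK}, \cite[II.5]{Vig}). Fix $z\in T$, central in $M$, with $\alpha(z)$ of positive valuation for the roots $\alpha$ of $N$. Then $T^M(z)\in\cH_{M^+}$ is central and invertible in $\cH_M$, and $\cH_M=\bigcup_nT^M(z)^{-n}\cH_{M^+}$.

For a smooth representation $\sigma$ of $M$, let $f_{g,v}\in(\Ind_P^G\sigma)^K$ denote the function supported in $PgK$ with value $v$ at $g$. For $K=\cU$ the next result is \cite[Proposition 4.4]{OV}.

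\begin{proposition}\label{prop:OV}
The map $v\otimes h\mapsto f_{1,v}h$ is an isomorphism $\sigma^{K_M}\otimes_{\cH_{M^+},\theta}\cH\to(\Ind_P^G\sigma)^K$.
\end{proposition}

\begin{proof}
Step 1. For $m\in M^+$ we have $PKmK=PK$ and $KmK=K_NK_MmK_MK_{\oN}$. So $f_{1,v}T(m)$ is supported in $PK$. The cosets $Kh\subset KmK$ which meet $P$ correspond to the cosets of $K_M$ in $K_MmK_M$, so its value at $1$ is $vT^M(m)$. Hence the map is well defined.

Step 2. Choose a set $\mathcal R$ of representatives of $P\backslash G/K$ of the form $g=nu$. Here $u\in\cU$, and $n\in\cN$ fixes $x_0$ and lifts an element $d\in\W$ such that $d^{-1}$ keeps the positive roots of $M$ positive. The group $K\cap U_\alpha$ is $G_{x_0,r+}\cap U_\alpha$, except when $K=\cU^{(r)}$ and $\alpha>0$, where it is $G_{x_0,r}\cap U_\alpha$. Therefore $K'=gKg^{-1}$ satisfies
\[
K'_M=K_M,\qquad K'_N\subset K_N,\qquad K'_{\oN}\supset K_{\oN}.
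\]
So $KgK$ is the disjoint union of the $K\bar ng$ for $\bar n\in K_{\oN}\backslash K'_{\oN}$. It follows that $f_{1,v}T(g)$ is supported in $PgK$, with value $\sum_{\bar n}f_{1,v}(\bar n^{-1})=v$ at $g$. By the Mackey formula, the map
\[
(v_g)\longmapsto\sum_{g\in\mathcal R}f_{1,v_g}T(g)=\sum_{g\in\mathcal R}f_{g,v_g}
\]
is a bijection from $\bigoplus_{\mathcal R}\sigma^{K_M}$ onto $(\Ind_P^G\sigma)^K$. It remains to show that the $v\otimes T(g)$, $g\in\mathcal R$, span the tensor product.

Step 3. Apply the above to the representation $R[K_M\backslash M]$, whose invariants are $\cH_M$, and put $\beta(h)=f_{1,1}h$ for $h\in\cH$. Then $\beta(\theta(a)h)=a\beta(h)$ for $a\in\cH_{M^+}$, and $\beta(h)\in\sum_{\mathcal R}\cH_M\beta(T(g))$. View $\beta(h)$ as a function on $K_MN\backslash G$. For $y\in G$ we have
\[
\beta(h)(y)=\sum_{u\in K_N\backslash N}h(uy),\qquad(T(z^n)h)(z^ny)=\sum_{u\in K_N\backslash z^{-n}K_Nz^n}h(uy).
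\]
Let $S$ be the support of $h$. For large $n$ we have $N\cap SS^{-1}\subset z^{-n}K_Nz^n$, and then the second sum is either $0$ or equal to the first. So $\beta(h)=0$ implies $T(z^n)h=0$ for large $n$. Consequently, for any $h$ and large $n$,
\[
T(z^n)h\in\sum_{g\in\mathcal R}\theta(\cH_{M^+})T(g).
\]
Since $v\otimes h=vT^M(z)^{-n}\otimes T(z^n)h$, this ends the proof.
\end{proof}

Applying Proposition \ref{prop:OV} to $P(\sigma)$ and Proposition \ref{prop:tensor} to $M(\sigma)$, we obtain:

\begin{theorem}\label{thm:hecke}
Let $(P,\sigma,Q)$ be a triple with $\sigma$ $e$-minimal, and let $K=\cU^{(r)}$ or $\cK^{(r)}$ with $r\ge0$. There is an isomorphism of right $\cH$-modules
\[
I_G(P,\sigma,Q)^K\simeq\Bigl(\sigma^{K_M}\otimes_R(\St_Q^{P(\sigma)})^{K_{M(\sigma)}}\Bigr)\otimes_{\cH_{M(\sigma)^+},\theta}\cH,
\]
where $\cH_{M(\sigma)}$ acts as in Proposition \ref{prop:tensor}. In particular this module is determined by $P(\sigma)$, $Q$ and the $\cH_M$-module $\sigma^{K_M}$.
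\end{theorem}

\begin{example}\label{ex:tensor}
There is no such extension of \cite[Theorem 5.11]{AHV}. Let $\cO$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Take $G=GL_2(F)$, $K=1+\varpi M_2(\cO)$, $L=F^\times GL_2(\cO)$, and $R$ a field of characteristic $p$. On the trivial module, $T(g)$ acts by $1$ if $g\in L$ and by $0$ otherwise. For $g\notin L$, the image of $T(g)$ under $R[K\backslash G]\to R[L\backslash G]$ is a multiple of $[K\cap g^{-1}Lg:K\cap g^{-1}Kg]=q$, hence is $0$. So $\mathbf1\otimes_\cH R[K\backslash G]=R[L\backslash G]$, which is not the trivial representation.
\end{example}

\section{Coefficient system $I_X(P,\cF,Q)$ and its homology}

\subsection{Coefficient systems}
Fix a real number $r\ge0$. The hyperplanes $\psi=0$ and $\psi=r$, for $\psi$ an affine root, cut $\cA$ into relatively open polytopes. Their translates under $G$ partition $X$, and we call them \emph{cells}; for $r$ an integer they are the facets. The group $G_{x,r+}$ depends only on the cell $\tau$ of $x$ and is written $K_\tau$. We write $\tau'\le\tau$ if $\tau'\subset\bar\tau$, and then $K_{\tau'}\subset K_\tau$.

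A coefficient system $\cF$ on an ordered set consists of modules $\cF_\tau$ and transitive maps $v\mapsto v|_{\tau'}\colon\cF_\tau\to\cF_{\tau'}$ for $\tau'\le\tau$. An $n$-simplex is a chain $s=(\tau_0<\dots<\tau_n)$, and we put $|s|=\tau_n$. The complex
\[
C_n(X,\cF)=\bigoplus_s\cF_{|s|}[s]
\]
has homology $H_n(X,\cF)$. It is the barycentric subdivision of the complex of oriented cellular chains used in \cite{SS2}, and has the same homology.

Let $\Coeff_r(G)$ be the category of $G$-equivariant systems of $R$-modules on the cells of $X$ such that $K_\tau$ acts trivially on $\cF_\tau$. A smooth representation $\pi$ gives an object $\underline\pi=(\pi^{K_\tau})_\tau$, and $H_0(X,-)$ is left adjoint to $\pi\mapsto\underline\pi$.

We shall use the homological form of Quillen's Theorem A \cite{Qui}.

\begin{lemma}\label{lem:quillen}
Let $\rho\colon Y'\to Y$ be an order-preserving map such that every $\rho^{-1}(Y_{\le y})$ has the integral homology of a point. Then $\rho_*\colon C_\bullet(Y',\rho^*\cF)\to C_\bullet(Y,\cF)$ is a quasi-isomorphism for every system $\cF$ on $Y$.
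\end{lemma}

\begin{proof}
By hypothesis this holds for the system equal to $\Z$ on $Y_{\le y}$ and to $0$ elsewhere. Every system of abelian groups has a left resolution by direct sums of these. Both complexes are exact functors of $\cF$ and commute with direct sums.
\end{proof}

\subsection{Parabolic induction}
Let $P=MN$ be standard and let $X_M$ be the building of the adjoint group of $M$. Recall that $X=U\cA$, that $M\cA$ is the product of $X_M$ with a Euclidean space \cite[7.6]{BT}, and that each $N$-orbit in $X$ meets $M\cA$ in one point. This gives a $P$-equivariant map $\rho=\rho_P\colon X\to X_M$, with $N$ acting trivially on $X_M$. It sends each cell into a cell and induces an order-preserving map on cells. The image of $P\cap K_\tau$ in $M$ is the subgroup attached to $\rho(\tau)$.

For $\cF\in\Coeff_r(M)$, the sum $\sigma_\cF=\bigoplus_y\cF_y$ over the cells of $X_M$ is a smooth representation of $M$. Put
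\[
\cI_\tau=\{f\in\Ind_P^G\sigma_\cF\mid f(g)\in\cF_{\rho(g\tau)}\text{ for all }g\in G\},\qquad(\Ind_P^G\cF)_\tau=\cI_\tau^{K_\tau},
\]
with transition maps defined pointwise. Then $\Ind_P^G\cF\in\Coeff_r(G)$. A function $f\in(\Ind_P^G\sigma)^{K_\tau}$ automatically satisfies $f(g)\in\underline\sigma_{\rho(g\tau)}$, so
\begin{equation}\label{eq:underline}
\Ind_P^G\underline\sigma=\underline{\Ind_P^G\sigma}.
\end{equation}
As $P\backslash G$ is compact, sending $f[s]$ to the function $g\mapsto f(g)[gs]$ identifies $C_\bullet(X,\cI)$ with $\Ind_P^GC_\bullet(X,\rho^*\cF)$. We obtain a map of complexes of representations of $G$:
\[
\Psi_P\colon\ C_\bullet(X,\Ind_P^G\cF)\subset C_\bullet(X,\cI)=\Ind_P^GC_\bullet(X,\rho^*\cF)\xrightarrow{\ \rho_*\ }\Ind_P^GC_\bullet(X_M,\cF).
\]

\begin{proposition}\label{prop:flow}
The map $\Psi_P$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Choose an element of $T$, central in $M$, which translates $\cA$ by a vector $\nu$ with $\alpha(\nu)>0$ for the roots $\alpha$ of $N$. The rays $x+\mathbb R_{\ge0}\nu$ define a point at infinity of $X$ fixed by $P$. Moving towards it along geodesic rays gives continuous $P$-equivariant maps $\varphi_t\colon X\to X$, $t\ge0$, with $\varphi_t(x)=x+t\nu$ on $\cA$. We have $\rho\varphi_t=\rho$, and $\varphi=\varphi_1$ maps cells onto cells.

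Step 1: \emph{$\rho_*$ is a quasi-isomorphism.} Let $y$ be a cell of $X_M$, which we may take in $\rho(\cA)$. Then $\rho^{-1}(\bar y)=N\cA_y$, where $\cA_y=\cA\cap\rho^{-1}(\bar y)$ is convex. An element of $N$ fixes $x+t\nu$ for large $t$, uniformly for $x$ in a bounded set. So the flow deforms any finite subcomplex of $N\cA_y$ into $\cA_y$, and Lemma \ref{lem:quillen} applies.

It remains to prove that the quotient $C_\bullet(X,\cI)/C_\bullet(X,\Ind_P^G\cF)$ is acyclic.

Step 2: \emph{a homotopy.} Let $\Gamma(\tau)$ be the smallest convex subcomplex of $X$ containing all the $\varphi_t(\bar\tau)$. It is contractible, grows with $\tau$, and depends $P$-equivariantly on $\tau$. If $\tau\subset\cA$ and $\tau'\subset\Gamma(\tau)$, then
\begin{equation}\label{eq:ahead}
\tau'\subset\cA,\qquad\rho(\tau')\le\rho(\tau),\qquad K_{\tau'}\cap\oN\subset K_\tau .
\end{equation}
Indeed $\Gamma(\tau)\subset\cA_{\rho(\tau)}$. Moreover, if $U_\psi\subset\oN$ and $\psi\le r$ on $\tau$, the half-apartment $\psi\le r$ contains $\Gamma(\tau)$. By equivariance, the middle relation holds for every $\tau$.

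Let $G^0$ be the open subgroup generated by the parahoric subgroups, and $P^0=P\cap G^0$. Then $G=PG^0$ and $U\subset P^0$. An element of $G^0$ which stabilizes a facet fixes it pointwise, so its fixed set is a convex subcomplex. Hence the stabilizer in $P^0$ of a simplex $s$ fixes $\Gamma(|s|)$ pointwise.

Call an endomorphism $a[s]=\sum_{s'}a(s,s')[s']$ of the group $C_\bullet(X,\Z)$ \emph{carried} if it is $P^0$-equivariant and $a(s,s')\ne0$ implies $|s'|\subset\Gamma(|s|)$. The boundary $\partial$ and the powers of $\varphi$ are carried. There is a carried $h$ with
\begin{equation}\label{eq:homotopy}
\partial h+h\partial=\varphi-1 .
\end{equation}
This is the usual argument of acyclic carriers. By induction on the dimension, for one simplex $s$ in each $P^0$-orbit, choose a chain $h[s]$ in $\Gamma(|s|)$ bounding the reduced cycle $(\varphi-1-h\partial)[s]$. The stabilizer of $s$ fixes this chain, so $h$ extends equivariantly.

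Step 3: \emph{transport to $\cI$.} By \eqref{eq:ahead}, a carried $a$ acts on $C_\bullet(X,\rho^*\cF)$ by $v[s]\mapsto\sum a(s,s')\,v|_{\rho|s'|}[s']$, compatibly with sums and composition. Inducing from $P^0$ to $G^0$ gives an endomorphism $\tilde a$ of $C_\bullet(X,\cI)$. Explicitly, $\tilde a(f[s])=\sum f_{s'}[s']$ with
\[
f_{s'}(g)=a(gs,gs')\,f(g)|_{\rho(g|s'|)}\qquad(g\in G^0).
\]
We claim that $\tilde a(f[s])$ lies in $C_\bullet(X,\Ind_P^G\cF)$ under the following condition:
\begin{itemize}
\item[$(*)$] if $g\in G^0$, $g|s|\subset\cA$ and $a(gs,gs')\ne0$, then $K_{g|s'|}\cap\oN$ fixes $gf$.
\end{itemize}

We must compare $f_{s'}(gk)$ and $f_{s'}(g)$ for $g\in G^0$ and $k\in K_{|s'|}$. If both coefficients $a(gs,gs')$ and $a(gks,gks')$ vanish, both values are $0$. By symmetry we may thus suppose $a(gs,gs')\ne0$. After multiplying $g$ on the left by an element of $U$, we may also suppose $g|s|\subset\cA$. By \eqref{eq:iw}, $gkg^{-1}=k'\bar n$ with $k'\in K_{g|s'|}\cap P$ and $\bar n\in K_{g|s'|}\cap\oN$. The element $\bar n$ fixes $gs'$, fixes $gs$ by \eqref{eq:ahead}, and fixes $gf$ by $(*)$. So $f_{s'}(\bar ng)=f_{s'}(g)$. This vector lies in $\cF_{\rho(g|s'|)}$, on which $k'$ acts trivially. The claim follows.

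Step 4: \emph{conclusion.} If $K_{|s|}$ fixes $f$, then $(*)$ holds for every carried $a$, by \eqref{eq:ahead}. So $\tilde\varphi$ and $\tilde h$ act on the quotient complex, and $\tilde\varphi$ is the identity on its homology by \eqref{eq:homotopy}.

Now let $f\in\cI_{|s|}$ be arbitrary. Choose $x\in|s|$ and $r'$ such that $G_{x,r'}$ fixes $f$. Choose $n$ with $r+n\alpha(\nu)\ge r'$ for all roots $\alpha$ of $N$. Whenever $gx\in\cA$ we have $G_{gx+n\nu,r+}\cap\oN\subset G_{gx,r'}$, so $(*)$ holds for $a=\varphi^n$. Every element of the quotient complex is therefore killed by a power of $\tilde\varphi$, and its homology is $0$.
\end{proof}

\subsection{General triples}
Let $P\subset P_1$ be an orthogonal pair, and let $\cF\in\Coeff_r(M)$ be such that $\sigma_\cF$ is extensible. For $P\subset Q\subset P_1$ we have $X_{M_Q}=X_M\times X_{M_2\cap M_Q}$ and $\rho_P=\pr\circ\rho_Q$, where $\pr$ is the first projection. The system $e_Q(\cF)=\pr^*\cF$ belongs to $\Coeff_r(M_Q)$, and $\Ind_Q^Ge_Q(\cF)$ is the subsystem of $\Ind_P^G\cF$ formed by the $Q$-equivariant functions. Define
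\[
I_X^{P_1}(P,\cF,Q)=\Ind_Q^Ge_Q(\cF)\Big/\sum_{Q\subsetneq Q'\subset P_1}\Ind_{Q'}^Ge_{Q'}(\cF).
\]

\begin{theorem}\label{thm:homology}
Let $P\subset P_1$ be an orthogonal pair and $P\subset Q\subset P_1$.
\begin{enumerate}
\item For $\sigma$ extensible, $\underline{I_G^{P_1}(P,\sigma,Q)}=I_X^{P_1}(P,\underline\sigma,Q)$.
\item For $\cF$ as above and all $i\geq0$, the map $\Psi_P$ induces an isomorphism of representations
\[
H_i\bigl(X,I_X^{P_1}(P,\cF,Q)\bigr)\simeq I_G^{P_1}\bigl(P,H_i(X_M,\cF),Q\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) follows from \eqref{eq:underline} and Theorem \ref{thm:exact}.

(2) Write $C_\bullet=C_\bullet(X_M,\cF)$. The restriction
\[
C_\bullet(X,\Ind_Q^Ge_Q(\cF))\longrightarrow\Ind_Q^Ge_Q(C_\bullet)
\]
of $\Psi_P$ is the composite of $\Psi_Q$ and $\Ind_Q^G(\pr_*)$. It is a quasi-isomorphism by Proposition \ref{prop:flow} and Lemma \ref{lem:quillen}, since the spaces $\bar y\times X_{M_2\cap M_Q}$ are contractible.

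For an upper set $\cS$ put $\cF_\cS=\sum_{Q\in\cS}\Ind_Q^Ge_Q(\cF)$. We claim that, for $Q$ minimal in $\cS$,
\begin{equation}\label{eq:distrF}
\cF_\cS/\cF_{\cS\setminus\{Q\}}\simeq I_X^{P_1}(P,\cF,Q).
\end{equation}
By Theorem \ref{thm:exact}, the first formula of \eqref{eq:distr} for $\sigma_\cF$ stays true when each induced representation is replaced by its $K_\tau$-invariants. Consider the idempotent of $\Ind_P^G\sigma_\cF$ which replaces $f(g)$ by its component in $\cF_{\rho_P(g\tau)}$. It preserves each of these spaces of invariants and projects it onto the corresponding $(\Ind_{Q'}^Ge_{Q'}(\cF))_\tau$. So the same formula holds for the latter modules, which gives \eqref{eq:distrF}.

We show by induction on $|\cS|$ that $C_\bullet(X,\cF_\cS)\to\pi_\cS(C_\bullet)$ is a quasi-isomorphism. Let $Q$ be minimal in $\cS$. The upper set of the $Q'\supsetneq Q$ is smaller than $\cS$. By the first paragraph and the five lemma,
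\begin{equation}\label{eq:qis}
C_\bullet\bigl(X,I_X^{P_1}(P,\cF,Q)\bigr)\longrightarrow I_G^{P_1}(P,C_\bullet,Q)
\end{equation}
is a quasi-isomorphism. The assertion for $\cS$ then follows from that for $\cS\setminus\{Q\}$, by \eqref{eq:distr} and \eqref{eq:distrF}. Thus \eqref{eq:qis} is a quasi-isomorphism for every $Q$. Finally $I_G^{P_1}(P,-,Q)$ is exact, because $\St_Q^{P_1}$ is a free $R$-module.
\end{proof}

Say that a smooth representation $\pi$ is \emph{resolved at depth $r$} if the augmented complex $C_\bullet(X,\underline\pi)\to\pi\to0$ is exact.

\begin{corollary}\label{cor:SS}
Let $(P,\sigma,Q)$ be a triple with $\sigma$ $e$-minimal. For all $i\ge0$,
\[
H_i\bigl(X,\underline{I_G(P,\sigma,Q)}\bigr)\simeq I_G^{P(\sigma)}\bigl(P,H_i(X_M,\underline\sigma),Q\bigr).
\]
The representation $I_G(P,\sigma,Q)$ is resolved at depth $r$ if and only if $\sigma$ is. If $P=B$ and $\sigma$ is trivial on $Z_{r+}$, then $\Ind_B^G\sigma$ and all the $I_G(B,\sigma,Q)$ are resolved at depth $r$.
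\end{corollary}

\begin{proof}
Take $\cF=\underline\sigma$. The map $\Psi_P$ commutes with the augmentations. The exact functor $I_G^{P(\sigma)}(P,-,Q)$ is faithful, as $\St_Q^{P(\sigma)}$ is free of positive rank. For the last assertion, $X_Z$ is a point; for $\Ind_B^G\sigma$ use \eqref{eq:underline} and Proposition \ref{prop:flow}.
\end{proof}

Over a field of characteristic $p$, the irreducible subquotients of principal series are therefore resolved at every depth $r\ge0$. For the other irreducible admissible representations, the question is reduced to the supersingular case.

\section{Failure for other subgroups}\label{S:fail}

In this section $R$ is a field of characteristic $p$ and $\sigma$ is trivial, so that $I_G(P,\sigma,Q)=\St_Q^G$.

\begin{proposition}\label{prop:fail}
Let $Q$ be a maximal proper parabolic subgroup and $K$ a compact open subgroup of $G$. The cokernel of $(\Ind_Q^G\mathbf1)^K\to(\St_Q^G)^K$ is the group of smooth homomorphisms $K\to R$ which vanish on the stabilizers of all points of $G/Q$. It is non-zero for some arbitrarily small $K$.
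\end{proposition}

\begin{proof}
A function $f$ on $G/Q$ has invariant class if and only if $\chi(k)=f(k\xi)-f(\xi)$ is independent of $\xi$ for each $k\in K$. Then $\chi$ is a homomorphism vanishing on the stabilizers, and $\chi=0$ means that $f$ is invariant. Every such $\chi$ occurs: put $f(k\xi_i)=\chi(k)$ for representatives $\xi_i$ of the orbits.

Let $K_0$ be any open pro-$p$ subgroup. The group $G$ has a maximal torus which is anisotropic modulo the centre \cite[\S2.4]{DB}. Choose a regular element $g\in K_0$ of this torus. A parabolic subgroup containing $g$ contains the torus, hence equals $G$; so $g$ has no fixed point in $G/Q$. As $G/Q$ is compact, there is an open normal subgroup $K_1$ of $K_0$ such that no element of $gK_1$ has a fixed point. Let $K$ be generated by $g$ and $K_1$. Then $K/K_1$ is a non-trivial cyclic $p$-group onto which no stabilizer surjects. Its quotient of order $p$ provides a non-zero $\chi$.
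\end{proof}

The next two examples show that neither condition in Definition \ref{def:adapted}(a) suffices alone.

\begin{example}
Let $G=GL_2(F)$ and $\cU=1+\mathfrak P$, where $\mathfrak P$ is the radical of the standard Iwahori order, generated by $\Pi=\left(\begin{smallmatrix}0&1\\\varpi&0\end{smallmatrix}\right)$. The group $K=1+\cO\Pi+\mathfrak P^2$ is normal in $\cU$. For $k\in K$ outside $1+\mathfrak P^2$, the characteristic polynomial of $k-1$ is Eisenstein, so $k$ fixes no line. By Proposition \ref{prop:fail}, \eqref{eq:main} is not exact for $Q=B$.
\end{example}

\begin{example}
Let $G=GL_3(F)$ with $q\equiv2\bmod3$. Put $K_2=1+\varpi^2M_3(\cO)$ and
\[
K=1+\varpi(\cO E_{12}+\cO E_{23}+\cO E_{31})+\varpi^2M_3(\cO).
\]
The abelian group $K/K_2$ is a sum of root spaces, so $K$ satisfies \eqref{eq:iw} for all semistandard $P$. We show that \eqref{eq:main} is not exact for $Q=B$.

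View $G/B$ as the set of flags $\eta=(\xi,L)$, with $\xi$ a line in a plane $L$. Let $\Omega$ be the set of lines whose reduction is spanned by $v=(1,1,1)$, and put $Y=E_{12}+E_{23}+E_{31}$. Over the residue field, a combination of $E_{12},E_{23},E_{31}$ preserves the line of $v$ only if it is a multiple of $Y$. Moreover $Y$ preserves no plane containing $v$, because $t^2+t+1$ is irreducible. Hence $K/K_2$ acts freely on the $K_2$-orbits of flags with $\xi\in\Omega$. Choose a homomorphism $\chi\colon K/K_2\to R$ with $\chi(1+\varpi Y)\ne0$. By freeness there is a locally constant function $f$ with
\[
f(k\eta)-f(\eta)=\chi(k)1_\Omega(\xi)\qquad(k\in K).
\]
The right side depends only on $\xi$, so the class of $f$ in $\St_B^G$ is $K$-invariant.

Suppose that $f(\eta)-a(\xi)-b(L)$ is $K$-invariant for some functions $a$ and $b$. Then
\[
\chi(k)1_\Omega(\xi)=a(k\xi)-a(\xi)+b(kL)-b(L).
\]
Any two planes share a line, so $b(kL)-b(L)$ is independent of $L$ and defines a homomorphism on $K$. It vanishes on the upper and on the lower triangular elements of $K$, hence on $K$. Taking $k=1+\varpi Y$ and $\xi=Fv$ gives $\chi(k)=0$, a contradiction.
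\end{example}

\begin{remark}
Any compact open subgroup $K$ fixes a point $x\in X$, and contains $G_{x,r}$ as a normal subgroup for large $r$. So Theorem \ref{thm:exact} still expresses $I_G(P,\sigma,Q)^K$ as the invariants of the finite group $K/G_{x,r}$ in an explicit cokernel.
\end{remark}

\end{document}
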